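# A short proof of the Böcherer–Kikuta theorems on mod $p$ singular modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böcherer and Kikuta proved that a Siegel modular form with only finitely many classes of nonzero Fourier coefficients modulo $\mathfrak p^m$ is congruent to a constant. They also proved congruences for the weights of such forms and of mod $\mathfrak p^m$ singular forms. We reprove these results in full generality from one principle: there are only finitely many forms modulo $\mathfrak p^m$ of given weight and level, while the leading term of a Hecke operator dilates Fourier exponents. No Jacobi forms, Sturm bounds or $p$-adic modular forms are used. The Serre–Katz congruence for weights, which the earlier proofs quote, is proved in one paragraph.

## 1. Results

Let $K\subset\mathbb C$ be a number field, $\mathfrak p\mid p$ a prime of ramification index $e$, and $\mathcal O$ the ring of $\mathfrak p$-integral elements of $K$. Fix $m\ge1$ and put $s=\lceil m/e\rceil$, so that $\mathfrak p^m\cap\mathbb Z=p^s\mathbb Z$. Congruences with no stated modulus are modulo $\mathfrak p^m$.

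Let $0<k\in\frac12\mathbb Z$, and assume $4\mid N$ if $k\notin\mathbb Z$. A Siegel modular form of degree $n$ and level $N$ has an expansion
$$f=\sum_T a_f(T)\,q^T,\qquad q^T=e^{2\pi i\operatorname{tr}(TZ)},$$
where $T\geq0$ and $NT$ is half-integral. We put $a_f(T)=0$ for all other rational symmetric $T$. We write $T[U]={}^tUTU$, and call $\{T[U]:U\in GL_n(\mathbb Z)\}$ the *class* of $T$.

**Theorem A** ([BK1, Theorem 3.1]). *Let $f\in M_k(\Gamma^{(n)}(N))$ have coefficients in $\mathcal O$. Suppose that the $T$ with $a_f(T)\not\equiv0$ lie in finitely many classes.*

1. *Then $f$ is congruent to a constant $c\in\mathcal O$.*
2. *If $k\in\mathbb Z$, $c\in\mathcal O^\times$ and $p\nmid 2N$, then $(p-1)p^{s-1}$ divides $k$.*

We also prove the second main theorem of [BK1]. Let $v^{(r)}(f)$ be the least $\mathfrak p$-adic valuation of a coefficient $a_f(T)$ with $\operatorname{rank}T=r$.

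**Theorem B** ([BK1, Theorem 3.5]). *Let $p$ be odd. Let $f\in M_k(\Gamma_0^{(n)}(N),\psi)$ have coefficients in $K$, where the conductor of $\psi^2$ is prime to $p$. Suppose that $0\le r<n$, that $v^{(r)}(f)$ is finite, and that $v^{(r+1)}(f)\ge v^{(r)}(f)+m$. Then $(p-1)p^{s-1}$ divides $2k-r$.*

In [BK1] the exponent of $p$ is a number $\beta(m)\le s-1$, so these statements contain the original ones.

### Previous proofs

The proof of Theorem A(1) in [BK1] starts in degree one. It compares Hecke operators at two primes, using a Sturm bound modulo $\mathfrak p^m$ and the explicit formula for $T_{\ell^2}$ in half-integral weight. Higher degree is reduced to degree one by the theta decomposition of Fourier–Jacobi coefficients. Further modifications cover principal congruence subgroups and half-integral weights.

I know of no other proof in this generality. Badalov [Ba] uses finite generation in place of the Sturm bound in a special case, to show that an elliptic cusp form of integral weight cannot reduce to a monomial modulo a prime. Quantitative results modulo a prime, obtained with heavier tools, are in [BS] and [BD].

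For the weight congruences, [BK1] quotes the theorem of Serre [Se] and Katz [Ka, Corollary 4.4.2], as extended to number fields by Rasmussen (see [CKR]). Serre's proof, in level one, uses the structure of the algebra of modular forms mod $p$. Katz's uses the irreducibility of the Igusa tower. A simpler proof of Theorem B, written for integral weight and rational coefficients but allowing vector-valued forms, is in [BK3]. Both proofs of Theorem B end by removing $p$ from the level and applying the Serre–Katz theorem.

### What is new

- **Constancy is proved directly in degree $n$** (§3). A single Hecke operator multiplies the largest determinant occurring modulo $\mathfrak p^m$ by $\ell^{2n}$, and we iterate it. The same argument covers all degrees, weights, levels and primes. The use of Hecke operators comes from the degree-one argument of [BK1].
- **The weight congruence is proved rather than quoted** (§4). We apply $T_\ell$ in the two weights and subtract. This allows ramified coefficients and levels divisible by $p$, so no change of level is needed. I have not found this argument in the literature, although it is short enough that experts may know it.

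The reduction of Theorem B to elliptic theta series in §5 adapts the method of Freitag [Fr] and of [BK2, §4].

## 2. Background

For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, let $J(\gamma,Z)$ be the automorphy factor of weight $k$. It is $\det(CZ+D)^k$ if $k\in\mathbb Z$. Otherwise it is $(\theta(\gamma Z)/\theta(Z))^{2k}$, where $\theta(Z)=\sum_{x\in\mathbb Z^n}e^{2\pi iZ[x]}$.

We use Dirichlet's theorem on primes, the finite-dimensionality of spaces of modular forms, and four textbook facts. For (F1)–(F3) see [AZ] or [Fr]; (F4) is [DS, Proposition 5.2.2]. None concerns congruences between modular forms.

**(F1) Matrices.** Every element of $Sp_n(\mathbb Q)$ can be written $\delta h$ with $\delta\in Sp_n(\mathbb Z)$ and $h=\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$. The map $SL_n(\mathbb Z)\to SL_n(\mathbb Z/N)$ is onto.

**(F2) Restriction.** Restrict $f$ to block diagonal matrices $Z_1\oplus Z_2$. For fixed $Q$, the coefficient of $e^{2\pi i\operatorname{tr}(QZ_2)}$ is a modular form in $Z_1$ of the same weight, level and character. For $Q=0$ and $Z_1$ of size $r$, this is Siegel's $\Phi^{n-r}f=\sum_Ta_f(T\oplus0)q^T$.

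**(F3) Theta series.** Let $Q>0$ be half-integral of size $2r$, with $\det(2Q)$ a square. Let $N$ be divisible by $4$ and by the level of $Q$. Then
$$\sum_{X\in\mathbb Z^{2r\times n}}q^{Q[X]}\in M_r(\Gamma_0^{(n)}(N),\chi_{-4}^r).$$

**(F4) Elliptic Hecke operators.** Let $f=\sum a(j)q^j\in M_k(\Gamma_1(N))$ with $k\in\mathbb Z$. If $\ell\nmid N$ is prime and $\langle\ell\rangle f=f$, then
$$T_\ell f=\sum_j a(\ell j)q^j+\ell^{k-1}f(q^\ell)\in M_k(\Gamma_1(N)).$$

We also note the identity
$$J(\gamma,Z)^2=\det(CZ+D)^{2k}.\tag{1}$$
It is trivial for integral $k$. For half-integral $k$ it holds when $\gamma\in\Gamma_0^{(n)}(4)$ and $\det D\equiv1\pmod4$, by (F3) applied to $\theta^2$.

**Lemma 1.** *The forms of given degree, weight and level with coefficients in $\mathcal O$ have only finitely many reductions modulo $\mathfrak p^m$.*

*Proof.* By finite-dimensionality, a fixed finite set of Fourier coefficients determines such a form. So the $\mathcal O$-module of these forms embeds in some $\mathcal O^t$ and is finitely generated. The ring $\mathcal O/\mathfrak p^m$ is finite. ∎

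## 3. Constancy

For an elliptic form of integral weight on $\Gamma_1(N)$, the argument is as follows. Take a prime $\ell\equiv1\pmod{pN}$. If $f$ reduces to a polynomial of degree $d>0$, then by (F4) the form $T_\ell^jf$ reduces to a polynomial of degree $\ell^jd$. This contradicts Lemma 1.

In general we need only the leading term of a Hecke operator, which is given by the following routine computation. Put $\Gamma=\Gamma^{(n)}(N)$ and fix a prime $\ell\equiv1\pmod{pN}$.

**Lemma 2.** *There are an operator $H$ on $M_k(\Gamma)$ and finitely many integral matrices $W_i$ with $|\det W_i|>1$ such that, for all rational symmetric $T$,*
$$a_{Hf}(\ell^2T)=a_f(T)+\sum_i u_i(T)\,a_f(T[W_i]).\tag{2}$$
*The $u_i(T)$ are independent of $f$, lie in a fixed number field, and are integral over $\mathbb Z[1/\ell]$.*

*Proof.* Let $\sigma=\operatorname{diag}(\ell1_n,\ell^{-1}1_n)$, so that $\sigma Z=\ell^2Z$, and let $\Gamma'=\Gamma\cap\Gamma_0^{(n)}(\ell^2)$. For $\gamma\in\Gamma'$ we have
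$$\sigma\gamma\sigma^{-1}\in\Gamma,\qquad J(\sigma\gamma\sigma^{-1},\sigma Z)=J(\gamma,Z).$$
The equality is clear for integral $k$. For half-integral $k$ it holds because $\theta(Z)\theta(\ell^2Z)$ and $\theta(Z)^2$ have the same transformation law under $\Gamma_0^{(n)}(4\ell^2)$, by (F3). Hence $f(\sigma Z)\in M_k(\Gamma')$, and its trace
$$Hf(Z)=\sum_{\gamma\in\Gamma'\backslash\Gamma}J(\gamma,Z)^{-1}f(\sigma\gamma Z)$$
lies in $M_k(\Gamma)$. The trivial coset contributes $a_f(T)$ to (2).

Let $\gamma\in\Gamma\setminus\Gamma'$, and write $\sigma\gamma=\delta h$ with $h=\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$ as in (F1). We may assume $\delta\in\Gamma$. Indeed, $h\in Sp_n(\mathbb Z[1/\ell])$, so $\det A\in\pm\ell^{\mathbb Z}$ is $\pm1$ modulo $N$. Lift $A \bmod N$ to $GL_n(\mathbb Z)$, and lift $A^{-1}B\bmod N$ to an integral symmetric matrix. This gives a block triangular $h_0\in Sp_n(\mathbb Z)$ with $h_0\equiv h\pmod N$. Then $\delta h_0\equiv\sigma\gamma\equiv1\pmod N$, and we replace $(\delta,h)$ by $(\delta h_0,h_0^{-1}h)$.

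The matrix $\ell h=\delta^{-1}(\ell\sigma)\gamma$ is integral, and hence so is
$$W=\ell\,{}^tD=\ell A^{-1}.$$
Suppose $W$ were unimodular. Then $\ell A=\ell^2W^{-1}$ would be divisible by $\ell^2$, and so would the first $n$ columns of $\delta\cdot\ell h=\ell\sigma\gamma$. But $\ell\sigma\gamma$ and $\gamma$ have the same lower blocks, so $\gamma$ would lie in $\Gamma'$. Thus $|\det W|>1$.

Since $\delta\in\Gamma$, the term of $Hf$ indexed by $\gamma$ equals
$$u\,f(hZ)=u\,f(AZ\,{}^tA+B\,{}^tA),\qquad u=J(\delta,hZ)/J(\gamma,Z).$$
By (1) and the cocycle relation for $\det(CZ+D)$, we have $u^2=(\det W)^{-2k}\in\pm\ell^{\mathbb Z}$. So $u$ is a constant, integral over $\mathbb Z[1/\ell]$. The substitution $Z\mapsto hZ$ sends $q^S$ to $q^{S[A]}$ times an $N\ell^2$-th root of unity. Finally, $S[A]=\ell^2T$ exactly when $S=T[W]$. This proves (2). ∎

**Proof of Theorem A(1).** For a form $g$ with coefficients in $\mathcal O$, put
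$$d(g)=\sup\{\det T: a_g(T)\not\equiv0\},\qquad \sup\emptyset=0.$$
The determinants lie in $(2N)^{-n}\mathbb Z$, so a finite positive supremum is attained.

*Claim: in every degree $n\geq1$, a form $g\in M_k(\Gamma^{(n)}(N))$ has $d(g)=0$ or $d(g)=\infty$.*

Enlarge $K$ to contain the $u_i(T)$, and replace $\mathfrak p^m$ by the ideal it generates locally at a prime above $\mathfrak p$. This does not change $d(g)$, and now $H$ preserves the forms with coefficients in $\mathcal O$.

Suppose $0<d(g)<\infty$. If $\det T\ge d(g)$, then $\det T[W_i]>d(g)$ for all $i$, so (2) gives $a_{Hg}(\ell^2T)\equiv a_g(T)$. Hence
$$d(Hg)=\ell^{2n}d(g).$$
Iterating, we find that $g,Hg,H^2g,\dots$ are pairwise incongruent. This contradicts Lemma 1 and proves the claim.

Now suppose $a_f(S)\not\equiv0$ for some $S$ of rank $r\ge1$. Write $S=(T_0\oplus0)[U]$ with $U\in SL_n(\mathbb Z)$ and $T_0>0$ of size $r$. The function $f(U^{-1}Z\,{}^tU^{-1})$ lies in $M_k(\Gamma)$, because $\Gamma$ is normal in $Sp_n(\mathbb Z)$ and this substitution fixes $\theta$. Applying $\Phi^{n-r}$ to it gives
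$$g=\sum_Ta_f\big((T\oplus0)[U]\big)q^T\in M_k(\Gamma^{(r)}(N)),$$
with $d(g)\ge\det T_0>0$.

For $T>0$, the class of $T\oplus0$ determines $\det T$, which is the determinant of the form induced on $\mathbb Z^n$ modulo the radical. So the hypothesis gives $d(g)<\infty$, contradicting the claim. Therefore $f\equiv a_f(0)$. ∎

## 4. The weight

**Proposition 3** (the Serre–Katz congruence). *Let $N_1\mid N$ and $p\nmid N_1$; the prime $p$ may divide $N$. Let $f_1,f_2$ be elliptic modular forms of integral weights $k_1,k_2\ge0$ on $\Gamma_0(N)\cap\Gamma_1(N_1)$, with coefficients in $\mathcal O$. Suppose that $f_1\equiv f_2\pmod{\mathfrak p^m}$ and $f_1\not\equiv0\pmod{\mathfrak p}$. Then*
$$x^{k_1-k_2}=1\quad\text{for all }x\in(\mathbb Z/p^s)^\times.$$
*In particular, $(p-1)p^{s-1}$ divides $k_1-k_2$ if $p$ is odd.*

*Proof.* Multiply both forms by $\Delta=q\prod_j(1-q^j)^{24}$. This preserves the hypotheses and $k_1-k_2$, so we may assume that the constant terms vanish. For primes $\ell\nmid pN$ with $\ell\equiv1\pmod{N_1}$, (F4) gives
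$$T_\ell f_1-T_\ell f_2\equiv(\ell^{k_1-1}-\ell^{k_2-1})\,f_1(q^\ell).$$
By Lemma 1 in weights $k_1$ and $k_2$, the left side takes only finitely many values in $(\mathcal O/\mathfrak p^m)[[q]]$ as $\ell$ varies. The right side is divisible by $q^\ell$. So both sides vanish for large $\ell$. Since $f_1$ has a unit coefficient, $\ell^{k_1}\equiv\ell^{k_2}\pmod{p^s}$ for these $\ell$. By Dirichlet's theorem they represent every element of $(\mathbb Z/p^s)^\times$. For odd $p$ this group is cyclic of order $(p-1)p^{s-1}$. ∎

**Proof of Theorem A(2).** The form $f_1(\tau)=(\Phi^{n-1}f)(N\tau)$ has weight $k$ on $\Gamma_1(N^2)$. It is congruent to the unit $f_2=c$, which has weight $0$. Apply Proposition 3 with both levels equal to $N^2$. ∎

This completes the proof of Theorem A.

## 5. Proof of Theorem B

Scale $f$ so that $v^{(r)}(f)=0$. Its coefficients are invariant under $T\mapsto T[U]$ for $U\in SL_n(\mathbb Z)$. So, after applying $\Phi^{n-r-1}$, we may assume that $n=r+1$ and that:

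- all coefficients of rank $r$ lie in $\mathcal O$;
- all coefficients of rank $r+1$ lie in $\mathfrak p^m\mathcal O$;
- $a_f(0\oplus Q)$ is a unit for some half-integral $Q>0$ of size $r$.

By (F2),
$$g(\tau)=\sum_{t\ge0}\ \sum_{\mu\in\mathbb Z^r}a_f\begin{pmatrix}t&{}^t\mu/2\\ \mu/2&Q\end{pmatrix}q^t$$
lies in $M_k(\Gamma_0(N),\psi)$. It has coefficients in $\mathcal O$, and its constant term is the unit $a_f(0\oplus Q)$. We show that $g$ is congruent to a combination of theta series of weight $r/2$. (For $r=0$ these are constants.)

Modulo $\mathfrak p^m$, only singular matrices contribute to $g$. The singular rational symmetric matrices with lower right block $Q$ are exactly the matrices $T_x$ of the quadratic forms
$$(z,y)\longmapsto Q[zx+y]\qquad(z\in\mathbb Z,\ y\in\mathbb Z^r),$$
one for each $x\in\mathbb Q^r$. Thus $g\equiv\sum_xa_f(T_x)q^{Q[x]}$.

Let $\mathcal L$ be the set of lattices $L$ with $\mathbb Z^r\subseteq L\subseteq\mathbb Q^r$ on which $Q$ is integer-valued. It is finite, since each such $L$ lies in $(2Q)^{-1}\mathbb Z^r$. Let $Q_L$ be the matrix of $Q$ in a fixed basis of $L$. By descending induction on $L$, define $b(L)\in\mathcal O$ by
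$$a_f(0\oplus Q_L)=\sum_{L'\in\mathcal L,\ L'\supseteq L}b(L').$$

The matrix $T_x$ is half-integral exactly when $L_x=\mathbb Zx+\mathbb Z^r$ belongs to $\mathcal L$. In that case consider the surjection $\mathbb Z^{r+1}\to L_x$ given by $(z,y)\mapsto zx+y$. A generator of its kernel, followed by lifts of the basis of $L_x$, is a basis of $\mathbb Z^{r+1}$. Choosing the sign of the generator suitably, we get $T_x[U]=0\oplus Q_{L_x}$ with $U\in SL_{r+1}(\mathbb Z)$. Hence
$$a_f(T_x)=\sum_{L\in\mathcal L,\ x\in L}b(L).$$
This also holds when $L_x\notin\mathcal L$, as both sides are then zero. Summing over $x$ gives
$$g\equiv\Theta:=\sum_{L\in\mathcal L}b(L)\sum_{x\in L}q^{Q[x]}.$$

Now $\Theta^2$ is a linear combination of the theta series of the forms $Q_L\oplus Q_{L'}$. Since $\det(2Q_L)=\det(2Q)/[L:\mathbb Z^r]^2$, each product $\det(2Q_L)\det(2Q_{L'})$ is a square, so (F3) applies.

Let $N_1$ be four times the conductor of $\psi^2$; it is prime to $p$. By (1) and (F3), $g^2$ and $\Theta^2$ are modular forms of weights $2k$ and $r$ on $\Gamma_0(N')\cap\Gamma_1(N_1)$, for a suitable multiple $N'$ of $NN_1$. They are congruent and have unit constant terms. Proposition 3 shows that $(p-1)p^{s-1}$ divides $2k-r$. ∎
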